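# Ohba's conjecture for hypergraphs, vertex arboricity and improper colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $H$ is an $n$-vertex hypergraph whose edges all have size at least $r\ge2$, then $\chi_\ell(H)\le\max\{\chi(H),\lfloor n/r\rfloor\}$. For $r=2$ this is the Noel–Reed–Wu theorem, formerly Ohba's conjecture. For $r\ge 3$ it proves the conjecture of Wang and Qian that every $r$-uniform hypergraph on at most $r\chi+r-1$ vertices is chromatic-choosable. It also proves the conjecture of Zhen and Wu on list vertex arboricity, in a stronger form, and the conjecture of Yan, Wang and Xue on improper list colouring.

## 1. Introduction

A vertex colouring of a hypergraph $H$ is *proper* if no edge is monochromatic. The chromatic number $\chi(H)$ is the least number of colours in a proper colouring. The list chromatic number $\chi_\ell(H)$ is the least $k$ such that $H$ can be properly coloured from any lists of $k$ colours assigned to its vertices. Always $\chi_\ell\ge\chi$.

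Noel, Reed and Wu [4] proved Ohba's conjecture [6] that $\chi_\ell(G)=\chi(G)$ for every graph with $|V(G)|\le2\chi(G)+1$. For proper colourings of graphs this was later strengthened in [5] and [13]. Three conjectures ask for the same phenomenon for other kinds of colouring.

**Hypergraphs.** Wang and Qian [8] conjectured that every $r$-uniform hypergraph with $|V(H)|\le r\chi(H)+r-1$ satisfies $\chi_\ell(H)=\chi(H)$. They proved this when
$$|V(H)|\le \left(r-\tfrac12\right)\chi(H)+\tfrac r2-1,$$
and for two families of complete multipartite hypergraphs. They also showed that the conjectured bound would be sharp.

**Vertex arboricity.** Let $\rho(G)$ be the least number of colours in a colouring of $G$ whose classes induce forests, and let $\rho_\ell(G)$ be its list version. In 2009 Zhen and Wu [12] conjectured that $\rho_\ell(G)=\rho(G)$ if $|V(G)|\le3\rho(G)$; see also [2]. Wang, Wu, Yan and Xue [10] proved this when $|V(G)|\le\frac52\rho(G)+\frac12$.

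**Improper colouring.** Let $\chi^d(G)$ be the least number of colours in a colouring whose classes induce graphs of maximum degree at most $d$, and let $\chi^d_\ell(G)$ be its list version. Yan, Wang and Xue [11] conjectured that $\chi_\ell^d(G)=\chi^d(G)$ if $|V(G)|\le(d+2)\chi^d(G)+d+1$. Wang, Qian and Yan [9] proved this when $|V(G)|\le(d+\frac32)\chi^d(G)+\frac d2$.

To our knowledge these were the best general bounds, apart from the cases $r=2$ and $d=0$ covered by [4]. We prove all three conjectures.

**Theorem 1.** *Let $r\ge2$, and let $H$ be a hypergraph on $n$ vertices in which every edge has at least $r$ vertices. Then*
$$\chi_\ell(H)\le\max\{\chi(H),\lfloor n/r\rfloor\}.$$
*In particular, $\chi_\ell(H)=\chi(H)$ whenever $n\le r\chi(H)+r-1$.*

**Corollary 2.** *Let $G$ be a simple graph.*

1. *If $|V(G)|\le3\rho(G)+2$, then $\rho_\ell(G)=\rho(G)$.*
2. *If $|V(G)|\le(d+2)\chi^d(G)+d+1$, then $\chi^d_\ell(G)=\chi^d(G)$.*

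*Proof.* For (1), apply Theorem 1 with $r=3$ to the hypergraph on $V(G)$ whose edges are the vertex sets of cycles. For (2), take $r=d+2$ and the vertex sets of subgraphs isomorphic to $K_{1,d+1}$. ∎

In the same way, Theorem 1 applies to colourings whose classes lie in any hereditary family containing all graphs on fewer than $r$ vertices. It also applies to the list dichromatic number of digraphs with no directed cycle shorter than $r$, where the case $r=2$ is in [1].

We prove Theorem 1 in the following form. Given a positive integer $s$ and a set partitioned into *parts*, call a colouring *admissible* if each colour class has at most $s$ vertices or is contained in one part.

**Theorem 3.** *Let $s,k\ge1$. Let $V$ be a set of at most $(s+1)k+s$ vertices, partitioned into $k$ possibly empty parts. If each vertex $v$ has a list $L(v)$ of at least $k$ colours, then there is an admissible colouring from the lists.*

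To deduce Theorem 1, put $s=r-1$ and $k=\max\{\chi(H),\lfloor n/r\rfloor\}$, and take as parts the classes of a proper $k$-colouring. Then $n\le(s+1)k+s$, and every admissible colouring is proper.

The case $s=1$ of Theorem 3 is the theorem of [4], after adding vertices and splitting parts so that exactly $k$ parts are nonempty. We prove all cases $s\ge2$, using only Hall's theorem and the Birkhoff–von Neumann theorem.

**Method.** We start from the strategy of Noel, Reed and Wu. A minimal counterexample has few colours in total, and colours that occur often on the smallest parts cannot obstruct the completion of a colouring by Hall's theorem. In [4] this is implemented by declaring colours *frequent* above a threshold and rematching colour classes to colours. That rematching does not transfer directly, because a colour can now be shared by $s$ vertices from different parts.

We replace the threshold by a weight. Each large part receives a random colour, with probability governed by the frequency of that colour on the remaining parts. Each vertex left uncoloured is charged the reciprocal of the total weight of the colours absent from its list. The expected total charge is easy to compute, and this one quantity controls all of Hall's conditions at once (Sections 3 and 4). A narrow family of cases remains, which Section 5 handles. Combining a random partial colouring with Hall's theorem goes back to Reed and Sudakov [7].

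## 2. A minimal counterexample

Write $L(X)=\bigcup_{v\in X}L(v)$. Applying Hall's theorem to $s$ copies of each colour gives the following.

> **(Hall)** If $|X|\le s|L(X)|$ for all $X\subseteq R$, then $R$ can be coloured from its lists with each colour used at most $s$ times.

Fix $s\ge2$ and suppose that Theorem 3 fails. Let $k$ be the least value for which it fails. Clearly $k\ge2$.

By adding vertices and shrinking lists, we may assume that
$$n:=|V|=(s+1)k+s\qquad\text{and}\qquad |L(v)|=k\ \text{ for all }v.$$
We may also assume that every part has at least $s$ vertices. Indeed, if a part has fewer, move into it a vertex from a part with more than $s$. The enlarged part has at most $s$ vertices, so this creates no new admissible colouring.

Among counterexamples with these properties, choose one for which $C=L(V)$ is smallest. Put
$$t=|C|-k,\qquad F(v)=C\setminus L(v),\qquad \gamma=n-s|C|=k-s(t-1).$$
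We say that $v$ *misses* the colours of $F(v)$. Every vertex misses exactly $t$ colours.

Part (a) of the next lemma is the usual bound on the number of colours [3, 7], extended to hypergraphs in [8]. Part (b) is as in [4].

**Lemma 4.**

(a) *$\gamma\ge1$.*

(b) *If $P$ is a part with $|P|\ge s+1$, then every colour is missed by some vertex of $P$.*

(c) *$t\ge2$. Consequently $k>s$ and $k>t$.*

*Proof.* (a) Suppose that $s|C|\ge n$. Choose $X\subseteq V$ maximizing $|X|-s|L(X)|$. By (Hall) the maximum is positive, so $X\ne\emptyset$ and $|L(X)|<|C|$. Give every vertex outside $X$ the list of one fixed vertex of $X$. By the minimality of $|C|$, the new instance has an admissible colouring. Hence $X$ has an admissible colouring from its original lists.

By the choice of $X$, every $Y\subseteq V\setminus X$ satisfies $|Y|\le s|L(Y)\setminus L(X)|$. So (Hall) colours $V\setminus X$ using only colours outside $L(X)$. Together these give an admissible colouring of $V$, a contradiction.

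(b) Otherwise give all of $P$ a common colour, and delete that colour from the other lists. There remain $k-1$ parts and at most $(s+1)(k-1)+s$ vertices. They can be coloured by the minimality of $k$.

(c) If $t=0$, colour the parts with distinct colours. If $t=1$, assign distinct colours to the $k$ parts uniformly at random, and give each vertex the colour of its part unless it misses that colour. The expected number of uncoloured vertices is $n/(k+1)<s+1$, so some assignment leaves at most $s$. Each of them misses only the colour of its part, so they can all receive the one unassigned colour.

The last assertions follow from $k=s(t-1)+\gamma$. ∎

Call a part *small*, *medium* or *large* according as its size is $s$, $s+1$, or at least $s+2$. Let $q$, $p$ and $b$ be the respective numbers of such parts, and put
$$e=\sum_{P\text{ large}}(|P|-s-2).$$
Counting vertices gives $n=(s+1)k-q+b+e$. Therefore
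$$b+e=q+s,\qquad k=2q+p+s-e. \tag{1}$$
In particular $b\ge1$. Substituting (1) into $\gamma=k-s(t-1)$ gives
$$\gamma=2(p+q-t+1)+2-p-e-(s-2)(t-2). \tag{2}$$
Since $\gamma\ge1$ and $s,t\ge2$, it follows that
$$p+q\ge t-1\ge1. \tag{3}$$

Call a part *spread* if every colour is missed by at most $s$ of its vertices. Small parts are trivially spread.

**Lemma 5.** *If $P$ is a medium part, then every colour occurs in at least one and at most $s$ lists of $P$. In particular, $P$ is spread. If $p\ge1$, then $\gamma\le s$.*

*Proof.* The upper bound is Lemma 4(b). It gives
$$s|L(P)|\ge(s+1)k=s|C|+\gamma-s.$$
Since $L(P)\subseteq C$, we get $\gamma\le s$. Since $\gamma\ge1$, we get $L(P)=C$. ∎

## 3. Obstructions and weights

Let $P_1,\dots,P_m$ be distinct parts, and let $\mathbf c=(c_1,\dots,c_m)$ be a sequence of distinct colours. Use $c_i$ on every vertex of $P_i$ whose list contains it. The set of *leftover* vertices is
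$$W=W(\mathbf c)=\bigcup_{i=1}^m\{v\in P_i: c_i\in F(v)\}.$$
For $Y\subseteq V$ and $T\subseteq C$, write
$$Y_T=\{v\in Y:T\subseteq F(v)\}.$$

**Lemma 6.** *Suppose that all parts other than $P_1,\dots,P_m$ are spread, and let $U$ be their union. For every $\mathbf c$ there is a set $T\subseteq C$ such that $j:=t-|T|\ge1$ and*
$$|W_T|+|U_T|\ge s(k-m)+sj+1. \tag{4}$$

*Proof.* Let $C'=C\setminus\{c_1,\dots,c_m\}$. The partial colouring cannot be completed. So (Hall) gives a nonempty $X\subseteq W\cup U$ with $|X|>s|L(X)\cap C'|$. Put $T=C'\setminus L(X)$. Then $X\subseteq W_T\cup U_T$ and $|L(X)\cap C'|=k-m+t-|T|$, which proves (4).

Since $X$ is nonempty, $|T|\le t$. Suppose that $|T|=t$. Every leftover vertex misses some $c_i\notin T$, so $W_T=\emptyset$. Also $T\neq\emptyset$ and the parts in $U$ are spread, so $|U_T|\le s(k-m)$. This contradicts (4). ∎

Now let $x:C\to[0,1]$ be a weight function, and write $x(S)=\sum_{c\in S}x(c)$. Let $K=\{c:x(c)>0\}$, and let $\Omega$ be the set of sequences of $m$ distinct colours from $K$. For $\mathbf c\in\Omega$ define
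$$\Phi(\mathbf c)=\sum_{v\in W(\mathbf c)}\frac1{x(F(v))}.$$
The denominators are positive because each leftover vertex misses a colour of $K$.

If $j=t-|T|\ge1$ and $v\in W_T$, then $x(F(v))\le j+x(T)$. Hence
$$|W_T|\le\bigl(j+x(T)\bigr)\Phi(\mathbf c). \tag{5}$$
Equality in (5) requires that $W_T=W$, and that $x(c)=1$ for all $v\in W$ and all $c\in F(v)\setminus T$.

**Lemma 7.** *Suppose that $x(C)>m\ge1$. Let $N^+$ be the number of vertices $v\in P_1\cup\dots\cup P_m$ with $x(F(v))>0$. There is a probability distribution on $\Omega$, giving positive probability to every sequence, such that*
$$\mathbb E\,\Phi=\frac{N^+}{x(C)}.$$

*Proof.* Let $\mathcal Q$ be the set of nonnegative matrices with rows $1,\dots,m$ and columns indexed by $K$, with row sums $1$ and column sums at most $1$. Such a matrix can be extended by $|K|-m$ rows to a doubly stochastic matrix. By the Birkhoff–von Neumann theorem, $\mathcal Q$ is therefore the convex hull of the $0$–$1$ matrices $I_{\mathbf c}$ of the sequences $\mathbf c\in\Omega$.

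The matrix $z$ with entries $z_{ic}=x(c)/x(C)$ lies in $\mathcal Q$. Its entries are positive and its column sums are less than $1$. So for each $\mathbf c\in\Omega$ we have $(z-\varepsilon I_{\mathbf c})/(1-\varepsilon)\in\mathcal Q$ for small $\varepsilon>0$. Thus $z$ has a convex representation in which $I_{\mathbf c}$ has a positive coefficient.

Averaging these representations gives a distribution with full support and $\Pr(c_i=c)=x(c)/x(C)$. A vertex $v\in P_i$ is then leftover with probability $x(F(v))/x(C)$. It contributes $1/x(C)$ to $\mathbb E\,\Phi$ if $x(F(v))>0$, and nothing otherwise. ∎

## 4. The main estimate

**Proposition 8.** *We have $p=0$, and either $e=0$ or $e=\gamma=1$. Moreover, if $\gamma\le s$, then $\gamma\le2$.*

*Proof.* Let $P_1,\dots,P_b$ be the large parts and $N$ their total size. Let $U$ be the union of the other parts, which are all spread. Put
$$M=s(p+q)-p,\qquad A=st-p.$$
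Then $M>0$ by (3). Also $A>0$, since if $p\ge1$ then Lemma 5 gives $st\ge k>p$. We have
$$|U|=s(k-b)+p=M+2p,\qquad M-A=s(p+q-t)\ge-s. \tag{6}$$

**Step 1: the weights.** For $c\in C$ let
$$d(c)=|\{u\in U:c\in L(u)\}|-p.$$
By Lemma 5, $0\le d(c)\le M$. Moreover,
$$\sum_{c\in C}d(c)=k|U|-p(k+t)=kM+p(k-t).$$
Define
$$x(c)=\frac{1+A\,d(c)/M}{A+1}.$$
Then $d(c)/M\le x(c)\le1$, so $x(C)\ge k>b$. Put
$$\Delta=(A+1)x(C)-tN=k+t+Ak+\frac{Ap(k-t)}{M}-tN. \tag{7}$$

**Step 2: $\Delta\le0$.** Suppose that $\Delta>0$. By Lemma 7 there is a sequence $\mathbf c$ with
$$\Phi(\mathbf c)\le \frac{N}{x(C)}<\frac{A+1}{t}.$$
Take $T$ and $j$ from Lemma 6.

If $T=\emptyset$, then (4) and (6) give $|W|\ge A+1$. But (5) gives $|W|\le t\,\Phi(\mathbf c)<A+1$, a contradiction.

So $T\ne\emptyset$. Let $D=\max_{c\in T}d(c)$ and $\lambda=D/M\in[0,1]$. Some colour of $T$ occurs in $D+p$ lists of $U$, so $|U_T|\le s(k-b)-D$. By (4),
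$$|W_T|\ge sj+D+1.$$
On the other hand, $A\le st$, and $A\le M+s\le M+sj$ by (6). Hence (5) gives
$$
\begin{aligned}
|W_T|&<\frac{A+1}{t}\left(j+(t-j)\frac{1+A\lambda}{A+1}\right)\\
&=1+(1-\lambda)\frac{Aj}{t}+\lambda A\\
&\le1+(1-\lambda)sj+\lambda(M+sj)\\
&=sj+D+1.
\end{aligned}
$$
This contradiction shows that $\Delta\le0$.

**Step 3: evaluating $\Delta$.** Put $\theta=t-p(k-t)/M$, so that
$$tM+\frac{Ap(k-t)}{M}=(M-A)\theta+tA+p(k-t).$$
Substitute $N=n-M-2p$ into (7) and use this identity. We get
$$\Delta=(M-A)\theta+(A+p+1)(k+t)-tn.$$
Now $A+p=st$ and $n=s(k+t)+\gamma$, so the last two terms together equal $k+t-t\gamma$. Since $k=s(t-1)+\gamma$, we obtain
$$\Delta=s(p+q-t)\,\theta+(s-\gamma)(t-1)+t. \tag{8}$$

Suppose that $\gamma\le s$, that is, $k\le st$. Then $tM\ge t(s-1)p\ge p(k-t)$, so $\theta\ge0$. If $p+q\ge t$, then (8) gives $\Delta>0$. Hence $p+q=t-1$ by (3). Together with (2), this shows that
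$$\gamma\le s\quad\Longrightarrow\quad p+q=t-1\ \text{ and }\ \gamma\le2-p-e. \tag{9}$$
This proves the last assertion of the proposition.

Next suppose that $p\ge1$. By Lemma 5 and (9), we have $p=\gamma=1$ and $p+q=t-1$. Thus $M=s(t-1)-1$ and $k-t=(s-1)(t-1)$. Now (8) becomes
$$\Delta=-st+(s-1)\frac{M+1}{M}+(s-1)(t-1)+t=\frac{s-1}{M}>0,$$
a contradiction. So $p=0$.

It follows from (3) that $q\ge1$. By (1),
$$N=n-sq=sk+s+2-e-(s-2)(q-1)\le sk+s+2-e. \tag{10}$$
Therefore (7) gives
$$0\ge\Delta=k+t+stk-tN\ge\gamma-s+t(e-1).$$
If $e\ge1$, this forces $\gamma\le s$, and then (9) gives $e=\gamma=1$. ∎

## 5. Completing the proof

We now know that there are no medium parts. Every large part has size $s+2$, except possibly one of size $s+3$. Also $q\ge t-1\ge1$ and $b=q+s-e\ge2$. In particular, there is a part of size $s+2$.

Call a colour *good* for a part if exactly one vertex of that part misses it. Such colours are also counted in [3] and [8].

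**Lemma 9.** *Every part of size $s+2$ has fewer than $k$ good colours.*

*Proof.* Suppose that a part $P_0$ of size $s+2$ has at least $k$ good colours. Let $P_1,\dots,P_m$ be the other large parts, so that $1\le m=b-1<k$. Let $U$ be the union of the small parts. This time use the weights
$$x(c)=\frac{|\{u\in U:c\in L(u)\}|}{sq},$$
for which $x(C)=k$. Define $K$, $\Omega$, $W$ and $\Phi$ using these weights and the parts $P_1,\dots,P_m$.

Fix any $\mathbf c\in\Omega$. Since $m<k$, some good colour $c_0$ for $P_0$ does not occur in $\mathbf c$. Apply Lemma 6 to the parts $P_0,P_1,\dots,P_m$ and the colours $c_0,c_1,\dots,c_m$. The leftover set consists of $W=W(\mathbf c)$ and one vertex of $P_0$. We obtain a set $T$ with $j=t-|T|\ge1$ and
$$|W_T|\ge sj+D,\qquad\text{where } D=sq-|U_T|.$$
Each colour of $T$ occurs in at most $D$ lists of $U$, and $|T|\le t-1\le q$. Thus $x(T)\le D/s$. Combining this with (5), we get
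$$s\bigl(j+x(T)\bigr)\le|W_T|\le\bigl(j+x(T)\bigr)\Phi(\mathbf c). \tag{11}$$
So $\Phi(\mathbf c)\ge s$ for every $\mathbf c\in\Omega$. But Lemma 7 and (10) give
$$\mathbb E\,\Phi=\frac{N^+}{k}\le\frac{N-(s+2)}{k}\le s-\frac ek.$$
Equality must hold throughout. As the distribution has full support, we conclude that:

- $e=0$, and so $m=q+s-1\ge2$;
- $x(F(v))>0$ for every $v\in P_1\cup\dots\cup P_m$;
- $\Phi(\mathbf c)=s$ for every $\mathbf c\in\Omega$.

Let $Z=\{c\in C:x(c)<1\}$. Since $x(C)=k$ and $|C|=k+t$, we have $|Z|\ge t$. For each $\mathbf c\in\Omega$ and its set $T$, (11) shows that equality holds in (5). Hence all vertices $v\in W(\mathbf c)$ have the same set $F(v)\cap Z$, namely $T\cap Z$. Call this set $Z(\mathbf c)$. It has fewer than $t$ elements.

We claim that $Z(\mathbf c)$ does not depend on $\mathbf c$. The set $W(\mathbf c)\cap P_i$ depends only on $c_i$, and it is nonempty by Lemma 4(b). So $Z(\mathbf c)=Z(\mathbf c')$ whenever $\mathbf c$ and $\mathbf c'$ agree in some coordinate. As $m\ge2$, changing a single coordinate preserves $Z(\mathbf c)$. Any two sequences in $\Omega$ are connected by such changes, because $|K|\ge k>m$: to put a colour in a given position, first replace it by an unused colour if it occurs in another position. This proves the claim. Write $Z_0$ for the common value.

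Every $v\in P_1$ misses a colour of $K$, so $v\in W(\mathbf c)$ for some $\mathbf c\in\Omega$. Thus $F(v)\cap Z=Z_0$ for all $v\in P_1$. Since $|Z_0|<t\le|Z|$, there is a colour in $Z\setminus Z_0$. No vertex of $P_1$ misses it, contrary to Lemma 4(b). ∎

**Proof of Theorem 3.** Let $P$ be any part of size $s+2$, and let $g$ be its number of good colours. Let $f(c)$ be the number of vertices of $P$ that miss $c$. Then $f(c)\ge1$ by Lemma 4(b), and
$$\sum_{c\in C}(2-f(c))=2(k+t)-(s+2)t=k-s+\gamma.$$
Consequently,
$$g=k-s+\gamma+\sum_{c\in C}\max\{f(c)-2,0\}.$$
Since $k>s$, this gives $g\ge2$. Since $g\le k-1$ by Lemma 9, it also gives
$$0\le\sum_{c\in C}\max\{f(c)-2,0\}\le s-\gamma-1\le s-2.$$
Hence $f(c)\le s$ for every $c$, so every part of size $s+2$ is spread. Such a part exists, so also $\gamma<s$, and Proposition 8 gives $\gamma\le2$.

We now choose $m$ parts, and distinct colours for them, as follows.

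- If $e=0$, let $m=2$. Take two large parts and give them distinct good colours.
- If $e=1$, then $\gamma=1$. Let $m=1$ and take the part of size $s+3$. Its lists have total size $(s+3)k>n>s|C|$, so some colour occurs in at least $s+1$ of them. Use that colour.

In both cases all other parts are spread and $\gamma\le m$. Each chosen colour is used on at least $s+1$ vertices, and $|W|\le2$. Take $U$, $T$ and $j$ as in Lemma 6.

If $T=\emptyset$, then $j=t$ and
$$|W_T|+|U_T|\le n-(s+1)m=s(k-m)+st+\gamma-m\le s(k-m)+sj.$$
If $T\ne\emptyset$, then since the parts in $U$ are spread,
$$|W_T|+|U_T|\le2+s(k-m)\le s(k-m)+sj.$$
Both cases contradict (4). So there is no counterexample, and Theorems 3 and 1 follow. ∎

## 6. Sharpness

Wang and Qian [8] showed that for $r\ge3$ the bound $r\chi+r-1$ cannot be increased when $r-1$ divides $\chi$. A small variation of their construction shows that it is within an additive $r(r-2)$ of optimal for every $\chi\ge r-1$. Their example is the case $h=1$ below.

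**Proposition 10.** *Let $r=s+1\ge3$ and $k\ge s$. Put $t=\lceil k/s\rceil$ and $h=st-k+1$, so that $1\le h\le s$. There is an $r$-uniform hypergraph $H$ on $r(k+h)$ vertices with $\chi(H)=k<\chi_\ell(H)$.*

*Proof.* Take $h$ parts of size $2r$ and $k-h$ parts of size $r$. The edges are the $r$-sets not contained in a part. Clearly $\chi(H)\le k$. Suppose that in a proper colouring exactly $i$ parts contain a colour class of size greater than $s$. The other parts have at least $s(k-i)$ vertices, all in classes of size at most $s$. So at least $k$ colours are used, and $\chi(H)=k$.

Partition a set $C$ of $k+t\le rt$ colours into sets $F_1,\dots,F_r$ of size at most $t$. Assign each list $C\setminus F_i$ to one vertex of every part of size $r$ and to two vertices of every part of size $2r$. All lists have size at least $k$.

Suppose there is a proper colouring from these lists. A class of size greater than $s$ must lie in a part of size $2r$, and has at most $2s$ vertices. Such a part contains either at most one such class, or exactly two, both of size $s+1$. In either case the amounts by which these classes exceed $s$ sum to at most $s$. So the number of vertices is at most
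$$s|C|+hs=r(k+h)-1,$$
a contradiction. ∎

## References

[1] J. Bensmail, A. Harutyunyan and N. K. Le, List coloring digraphs, *J. Graph Theory* 87 (2018), 492–508.

[2] E.-K. Cho, I. Choi, Y. Jiang, R. Kim, B. Park, J. Yan and X. Zhu, Generalized list colouring of graphs, arXiv:2002.07998.

[3] H. A. Kierstead, On the choosability of complete multipartite graphs with part size three, *Discrete Math.* 211 (2000), 255–259.

[4] J. A. Noel, B. A. Reed and H. Wu, A proof of a conjecture of Ohba, *J. Graph Theory* 79 (2015), 86–102; arXiv:1211.1999.

[5] J. A. Noel, D. B. West, H. Wu and X. Zhu, Beyond Ohba's conjecture: a bound on the choice number of $k$-chromatic graphs with $n$ vertices, *European J. Combin.* 43 (2015), 295–305.

[6] K. Ohba, On chromatic-choosable graphs, *J. Graph Theory* 40 (2002), 130–135.

[7] B. Reed and B. Sudakov, List colouring when the chromatic number is close to the order of the graph, *Combinatorica* 25 (2005), 117–123.

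[8] W. Wang and J. Qian, Chromatic-choosability of hypergraphs with high chromatic number, *Electron. J. Combin.* 26(1) (2019), P1.5; arXiv:1807.08273.

[9] W. Wang, J. Qian and Z. Yan, Towards a version of Ohba's conjecture for improper colorings, *Graphs Combin.* 33 (2017), doi:10.1007/s00373-017-1763-x.

[10] W. Wang, B. Wu, Z. Yan and N. Xue, A weaker version of a conjecture on list vertex arboricity of graphs, *Graphs Combin.* 31 (2015), 1779–1787.

[11] Z. Yan, W. Wang and N. Xue, On improperly chromatic-choosable graphs, *Graphs Combin.* 31 (2015), doi:10.1007/s00373-014-1438-9.

[12] L. Zhen and B. Wu, List point arboricity of dense graphs, *Graphs Combin.* 25 (2009), doi:10.1007/s00373-008-0827-3.

[13] J. Zhu and X. Zhu, Minimum non-chromatic-choosable graphs with given chromatic number, arXiv:2201.02060.
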